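\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand\Ex{{\mathbf E}}
\newcommand\Normal{{\mathcal N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\dto{\overset{d}{\to}}
\newcommand\one{{\bf 1}}
\newcommand\bra[1]{\langle #1 \rangle}
\DeclareMathOperator{\Gam}{Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Global spectrum fluctuations for Gaussian beta ensembles:\\ a proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trinh's semicircle law and central limit theorem for Gaussian beta ensembles in the whole regime $n\beta \to \infty$. As a function of the entries of the tridiagonal model, a linear statistic has an asymptotically deterministic gradient. By the Poincar\'e inequality it is therefore close to a sum of independent random variables, and the classical central limit theorem applies. The argument treats $C^1$ test functions directly and also computes the limit variance.
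\end{abstract}

\section{Introduction}

The Gaussian beta ensemble of size $n$ and parameter $\beta > 0$ is the random vector $(\lambda_1, \dots, \lambda_n)$ with density proportional to
\begin{equation}\label{density}
	\prod_{j<l} |\lambda_l - \lambda_j|^\beta \, e^{-\frac{n\beta}{4}(\lambda_1^2 + \cdots + \lambda_n^2)}.
\end{equation}
Write $L_n = n^{-1}\sum_j \delta_{\lambda_j}$ for its empirical distribution and $\bra{\mu, f}$ for $\int f \, d\mu$. For fixed $\beta$, the measure $L_n$ tends to the semicircle distribution $sc$, whose density is $(2\pi)^{-1}\sqrt{4 - x^2}$ on $[-2,2]$, and smooth linear statistics $\sum_j f(\lambda_j)$ have Gaussian fluctuations \cite{Johansson98}.

The ensemble has a tridiagonal model. Take independent random variables
\[
	Z_{j,0} \sim \Normal(0,1) \quad (1 \le j \le n), \qquad
	Z_{j,1} \sim 2\sqrt{\Gam(j\beta/2, 1)} \quad (1 \le j \le n-1),
\]
where $\Gam(\alpha, 1)$ has density $y^{\alpha - 1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$. Put $\varepsilon = \sqrt{2/(n\beta)}$ and
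\begin{equation}\label{model}
	T = \begin{pmatrix}
		a_1 & b_1 \\
		b_1 & a_2 & \ddots \\
		& \ddots & \ddots & b_{n-1} \\
		& & b_{n-1} & a_n
	\end{pmatrix},
	\qquad a_j = \varepsilon Z_{j,0}, \quad b_j = \frac{\varepsilon}{2} Z_{j,1}.
\end{equation}
By a theorem of Dumitriu and Edelman \cite[Theorem~2.12]{DE02}, the eigenvalues of $T$ have the law \eqref{density}. (We have rescaled their matrix and reversed the order of the basis.) This is the only result from random matrix theory that we use.

Our purpose is to give a simpler proof of the following theorem, in which $\beta$ may depend on $n$.

\begin{theorem}[Trinh {\cite[Theorem~1.1]{Trinh19}}]\label{thm:main}
Let $\beta = \beta(n) > 0$ satisfy $n\beta \to \infty$ as $n \to \infty$.
\begin{itemize}
	\item[\rm(i)] With probability one, $L_n \to sc$ weakly. This holds for any coupling of the ensembles of different sizes.
	\item[\rm(ii)] If $f \in C^1(\R)$ and $f'$ has polynomial growth, then
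	\[
		\sqrt{\beta}\Big( \sum_{j=1}^n f(\lambda_j) - \Ex\Big[\sum_{j=1}^n f(\lambda_j)\Big] \Big) \dto \Normal(0, \sigma_f^2),
	\]
	where
	\begin{equation}\label{variance}
		\sigma_f^2 = \frac{1}{2\pi^2} \int_{-2}^2 \int_{-2}^2 \left( \frac{f(x) - f(y)}{x - y}\right)^2 \frac{4 - xy}{\sqrt{4 - x^2}\sqrt{4 - y^2}} \, dx \, dy.
	\end{equation}
\end{itemize}
\end{theorem}

The proof of (ii) in \cite{Trinh19} starts with polynomials. It expands the trace over paths, obtains the convergence of the variance from the Dirichlet law of the spectral weights, and checks the conditions of the martingale central limit theorem. A Poincar\'e inequality for the density \eqref{density} then extends the result to $C^1$ functions, and the formula \eqref{variance} is quoted from the case of fixed $\beta$.

For fixed $\beta$, other routes to Gaussian fluctuations are loop equations \cite{Johansson98}, the method of moments \cite{DE06, Popescu09}, stochastic calculus \cite[Section~4.3]{AGZ}, transfer matrices \cite{LP} and Stein's method \cite{AHMP, LLW}. Stein's method has recently been carried out for $n^{-1+\kappa} \ll \beta \le 1$, with $\kappa > 0$, and sufficiently smooth $f$ \cite{DLP}. Loop equations and Stein's method apply to general potentials. They need an a priori concentration estimate to discard a quadratic term, the inversion of an integral operator, and a further approximation if $f$ is only $C^1$. In the proof below, the concentration inequality itself reduces the problem to a sum of independent variables, and the other steps disappear.

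The idea is as follows. Regard $S_n = \sqrt\beta \Tr f(T)$ as a function of the vector $Z = (Z_{j,k})$. Its partial derivatives are the matrix entries $\sqrt{2/n}\, f'(T)(j, j+k)$. Around row $j \approx nt$, the matrix $T$ is close to the Jacobi matrix with constant entries $0$ and $\sqrt t$. Hence $\nabla S_n$ is close to an explicit deterministic vector $v$. We apply the Poincar\'e inequality to the difference between $S_n$ and the linear function $v \cdot Z$:
\[
	\Var[S_n - v \cdot Z] \le \Ex[|\nabla S_n - v|^2] \to 0.
\]
Since $v \cdot Z$ is a sum of independent terms, the central limit theorem for $f$ follows from a law of large numbers for $f'$. The same law of large numbers gives part (i).

Several ingredients come from earlier work. Freezing the coefficients of a Jacobi matrix to find its limiting spectrum goes back to Trotter \cite{Trotter84}; see also \cite{KVA99}. Dumitriu and Edelman \cite{DE06} treat $T$ as a small random perturbation of a deterministic matrix. Linear approximations in the entries are obtained by Taylor expansion for moments of the spectral measure in \cite{Duy18}, and by transfer matrices for the logarithm of the characteristic polynomial in \cite{LP}. Poincar\'e inequalities for matrix entries are used in \cite{AZ06, TT21} to extend central limit theorems already proved for polynomials. The principle that a nearly constant gradient forces a nearly Gaussian law underlies Chatterjee's second order Poincar\'e inequalities \cite{Chatterjee09}. Our observation is that for the model \eqref{model} the ordinary Poincar\'e inequality is enough, so no second derivative of $f$ is needed.

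Section 2 contains the Poincar\'e inequality, the law of large numbers and the proof of (i). Section 3 gives a general criterion for asymptotic normality. In Section 4 we apply it to prove (ii), and Section 5 has two remarks. Throughout, limits are taken as $n \to \infty$ with $n\beta \to \infty$, so that $\varepsilon \to 0$.

\section{The semicircle law}

Call $F \colon \R^N \to \R$ \emph{admissible} if it is $C^1$ and $\nabla F$ has polynomial growth. We say that a random vector $Z$ in $\R^N$, with all moments finite, \emph{satisfies the Poincar\'e inequality} if
\begin{equation}\label{Poincare}
	\Var[F(Z)] \le \Ex[|\nabla F(Z)|^2] \quad \text{for all admissible } F.
\end{equation}
Such a vector also satisfies
\begin{equation}\label{fourth}
	\Ex[(F(Z) - \Ex[F(Z)])^4] \le 5K^4 \quad \text{whenever } |\nabla F| \le K.
\end{equation}
Indeed, if $F(Z)$ is centered, then \eqref{Poincare} for $F$ and for $F^2$ gives $\Ex[F^2] \le K^2$ and $\Var[F^2] \le 4K^2\Ex[F^2] \le 4K^4$.

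The next lemma is classical (see \cite{Cacoullos82, Chernoff81}). We include its short proof.

\begin{lemma}\label{lem:Poincare}
For every $n$ and $\beta > 0$, the vector $Z = (Z_{j,k})$ satisfies the Poincar\'e inequality.
\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that a square integrable function $F$ of independent variables satisfies $\Var[F] \le \sum_l \Ex[\Var_l F]$, where $\Var_l$ is the variance in the $l$th variable with the others fixed. So it is enough to treat one coordinate.

Let $Y$ be standard Gaussian or $\Gam(\alpha, 1)$, with density $\rho$, and let $Y'$ be an independent copy. Put
\[
	w(s) = \Ex[(Y - \Ex[Y]) \one_{Y > s}] = \Ex[(\Ex[Y] - Y) \one_{Y < s}].
\]
By independence, $\Ex[(Y' - Y)\one_{Y < s < Y'}] = w(s)$. Let $\varphi$ be $C^1$ on the interval $\{\rho > 0\}$, with $\varphi(Y)$ square integrable. The Cauchy--Schwarz inequality gives
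\begin{align*}
	\Var[\varphi(Y)] &= \Ex\Big[ \one_{Y < Y'} \Big(\int_Y^{Y'} \varphi'(s) \, ds\Big)^2 \Big] \\
	&\le \Ex\Big[ \one_{Y < Y'} (Y' - Y) \int_Y^{Y'} \varphi'(s)^2 \, ds \Big] = \int \varphi'(s)^2 w(s) \, ds.
\end{align*}
In the Gaussian case $\rho' = -s\rho$, so $w = \rho$, and we take $\varphi = F$. In the gamma case $(s\rho)' = (\alpha - s)\rho$, so $w = s\rho$. We then take $\varphi(s) = F(2\sqrt s)$, for which $s\varphi'(s)^2 = F'(2\sqrt s)^2$.
\end{proof}

For $f \in C^1(\R)$, the trace $\Tr f(T)$ is a $C^1$ function of $Z \in \R^{2n-1}$, and
\begin{equation}\label{gradient}
	\frac{\partial}{\partial Z_{j,k}} \Tr f(T) = \varepsilon f'(T)(j, j+k), \qquad k = 0, 1.
\end{equation}
For polynomials this follows from the cyclicity of the trace. For general $f$, choose polynomials $p_r$ with $p_r \to f$ and $p_r' \to f'$ locally uniformly; then $\Tr p_r(T)$ and $p_r'(T)$ converge locally uniformly in $Z$. In particular $|\nabla \Tr f(T)|^2 \le \varepsilon^2 \Tr (f'(T)^2)$, so $\Tr f(T)$ is admissible when $f'$ has polynomial growth.

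We now find the limit of the entries in \eqref{gradient}. For a continuous function $g$, define
\[
	c_k(g; t) = \frac1\pi \int_0^\pi g(2\sqrt t \cos\theta) \cos k\theta \, d\theta, \qquad 0 \le t \le 1, \quad k = 0, 1, \dots.
\]
These are continuous in $t$ and bounded by $\max_{[-2,2]} |g|$. Using polar coordinates $(2\sqrt t, \theta)$ on the upper half of the disc of radius $2$, we get
\begin{equation}\label{disc}
	\int_0^1 c_0(g; t) \, dt = \frac{1}{2\pi} \iint_{x^2 + y^2 \le 4, \, y \ge 0} g(x) \, dx \, dy = \bra{sc, g}.
\end{equation}

\begin{lemma}\label{lem:LLN}
Let $g$ be continuous and of polynomial growth. Then
\[
	D_n(g) := \bigg( \frac1n \sum_{k=0}^1 \sum_{j=1}^{n-k} \Ex\Big[ \big( g(T)(j, j+k) - c_k(g; j/n) \big)^2 \Big] \bigg)^{1/2} \to 0,
\]
and $\Ex[\bra{L_n, g}] \to \bra{sc, g}$.
\end{lemma}

\begin{proof}
For each $g$, the second claim follows from the first. Indeed, $\Ex[\bra{L_n, g}] = n^{-1}\sum_j \Ex[g(T)(j,j)]$ differs by at most $D_n(g)$ from $n^{-1}\sum_j c_0(g; j/n)$, which is a Riemann sum for \eqref{disc}.

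Suppose first that $g(x) = x^m$. The entries of $T$ have moments
\[
	\Ex[a_j^{2q}] = (2q-1)!! \, \varepsilon^{2q}, \qquad \Ex[b_j^{2q}] = \prod_{r=0}^{q-1} \Big( \frac jn + r\varepsilon^2 \Big).
\]
Each $T^m(j, j+k)$ is a sum of at most $3^m$ products of $m$ entries, so it is bounded in $L^4$, uniformly in $j$ and $n$.

Fix $t \in (0,1)$ and let $j = \lceil nt \rceil$. The moment formulas with $q = 1, 2$ show that $a_{j+l} \to 0$ and $b_{j+l} \to \sqrt t$ in probability, for each fixed $l \in \Z$. For large $n$, the entry $T^m(j, j+k)$ is a fixed polynomial in the variables $a_{j+l}, b_{j+l}$ with $|l| \le m$. It therefore converges in probability, and hence in $L^2$, to $t^{m/2} J^m(0,k)$, where $J$ is the adjacency matrix of $\Z$. Now $J^m(0,k)$ is the coefficient of $e^{ik\theta}$ in $(e^{i\theta} + e^{-i\theta})^m$, so this limit is $c_k(g; t)$. Thus the summands of $D_n(g)^2$ are uniformly bounded, and those with $j = \lceil nt \rceil$ tend to zero. Writing $n^{-1}\sum_j$ as an integral over $t$, we get $D_n(g) \to 0$ by bounded convergence. Since $D_n$ is a seminorm, both claims hold for all polynomials.

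For general $g$ and $\delta > 0$, choose a polynomial $p$ such that $h = g - p$ satisfies $|h| \le \delta$ on $[-3,3]$. The squares of all entries of $h(T)$ add up to $n\bra{L_n, h^2}$, so
\[
	D_n(g) \le D_n(p) + \Ex[\bra{L_n, h^2}]^{1/2} + \sqrt2 \, \delta.
\]
By polynomial growth there is a constant $C$ such that $h(x)^2 \le \delta^2 + C(x/3)^{2m}$ for all $x \in \R$ and all large $m$. The polynomial case then gives
\[
	\limsup_{n \to \infty} D_n(g) \le \big( \delta^2 + C(2/3)^{2m} \big)^{1/2} + \sqrt2 \, \delta.
\]
Let $m \to \infty$ and then $\delta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(i)}]
Let $f$ be $C^1$ with compact support. By \eqref{gradient}, $|\nabla \bra{L_n, f}| \le \varepsilon \|f'\|_\infty / \sqrt n$. Hence \eqref{fourth} yields
\[
	\Ex\big[ (\bra{L_n, f} - \Ex[\bra{L_n, f}])^4 \big] \le \frac{5\varepsilon^4 \|f'\|_\infty^4}{n^2},
\]
which is summable in $n$. By the Borel--Cantelli lemma and Lemma~\ref{lem:LLN}, $\bra{L_n, f} \to \bra{sc, f}$ almost surely. Apply this to a countable family of such functions that is dense in $C_c(\R)$ for the uniform norm. We find that almost surely $L_n \to sc$ vaguely, and hence weakly, because $sc$ is a probability measure.
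\end{proof}

\section{General functions of independent random variables}

The following criterion has nothing to do with matrices.

\begin{theorem}\label{thm:criterion}
For each $n$, let $Z = (Z_l)$ be a random vector in $\R^{N_n}$ with independent coordinates which satisfies the Poincar\'e inequality. Let $F_n$ be admissible and let $v = (v_l) \in \R^{N_n}$ be deterministic. Suppose that, as $n \to \infty$,
\begin{itemize}
	\item[\rm(a)] $\Ex[|\nabla F_n(Z) - v|^2] \to 0$;
	\item[\rm(b)] $\sum_l v_l^4 \to 0$;
	\item[\rm(c)] $\sum_l v_l^2 \Var[Z_l] \to \sigma^2 \in [0, \infty)$.
\end{itemize}
Then $F_n(Z) - \Ex[F_n(Z)] \dto \Normal(0, \sigma^2)$.
\end{theorem}

\begin{proof}
Put $X_l = v_l (Z_l - \Ex[Z_l])$. The Poincar\'e inequality for $F_n(z) - v \cdot z$ gives
\begin{equation}\label{linearization}
	\Ex\Big[ \Big( F_n(Z) - \Ex[F_n(Z)] - \sum_l X_l \Big)^2 \Big] \le \Ex[|\nabla F_n(Z) - v|^2] \to 0.
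\end{equation}
The $X_l$ are independent and centered, and $\sum_l \Ex[X_l^2] \to \sigma^2$. By \eqref{fourth}, $\sum_l \Ex[X_l^4] \le 5\sum_l v_l^4 \to 0$. For $\sigma > 0$ these are the hypotheses of Lyapunov's central limit theorem \cite[Theorem~27.3]{Billingsley}, so $\sum_l X_l \dto \Normal(0, \sigma^2)$. For $\sigma = 0$ the sum tends to zero in $L^2$.
\end{proof}

\section{Gaussian beta ensembles}

In this section $f \in C^1(\R)$ has a derivative of polynomial growth, and $d_k(t) = c_k(f'; t)$.

\subsection{The central limit theorem}

\begin{theorem}\label{thm:CLT}
Let $S_n = \sqrt\beta \Tr f(T)$. Then $S_n - \Ex[S_n] \dto \Normal(0, \sigma^2)$, where
\[
	\sigma^2 = 2\int_0^1 \big( d_0(t)^2 + d_1(t)^2 \big) \, dt.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:criterion} with $v_{j,k} = \sqrt{2/n} \, d_k(j/n)$. Since $\varepsilon\sqrt\beta = \sqrt{2/n}$, formula \eqref{gradient} and Lemma~\ref{lem:LLN} give
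\[
	\Ex[|\nabla S_n - v|^2] = 2 D_n(f')^2 \to 0,
\]
which is (a). The functions $d_k$ are bounded, so $\sum v_{j,k}^4 = O(1/n)$, which is (b).

For (c), write $Z_{j,1} = 2\sqrt Y$ with $Y \sim \Gam(\alpha, 1)$ and $\alpha = j\beta/2$. By \eqref{Poincare}, $\Var[Z_{j,1}] \le 1$. From $\Ex[Y^{3/2}] = (\alpha + \frac12)\Ex[\sqrt Y]$ we get $\Cov(Y, Z_{j,1}) = \Ex[\sqrt Y]$. As $\Var[Y] = \alpha$, the Cauchy--Schwarz inequality gives
\[
	\alpha \Var[Z_{j,1}] \ge \Ex[\sqrt Y]^2 = \alpha - \tfrac14 \Var[Z_{j,1}] \ge \alpha - \tfrac14.
\]
If $j = \lceil nt \rceil$ with $t \in (0,1)$, then $\alpha \to \infty$, and so $\Var[Z_{j,1}] \to 1$. Also $\Var[Z_{j,0}] = 1$. By bounded convergence,
\[
	\sum_{j,k} v_{j,k}^2 \Var[Z_{j,k}] = \frac2n \sum_{k=0}^1 \sum_{j=1}^{n-k} d_k(j/n)^2 \Var[Z_{j,k}] \to \sigma^2. \qedhere
\]
\end{proof}

\subsection{The limit variance}

It remains to show that $\sigma^2 = \sigma_f^2$. Put $A_k(t) = c_k(f; t)$. The second equality in the next lemma is a well-known form of Douglas's formula (compare \cite[Section~1.1]{LLW}).

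\begin{lemma}\label{lem:variance}
We have $\displaystyle \sigma^2 = 2\sum_{k=1}^\infty k A_k(1)^2 = \sigma_f^2$.
\end{lemma}

\begin{proof}
Let $k \ge 1$ and $t > 0$. Integration by parts in $\theta$ and differentiation in $t$ give, respectively,
\[
	k A_k = \sqrt t \, (d_{k-1} - d_{k+1}), \qquad A_k' = \frac{d_{k-1} + d_{k+1}}{2\sqrt t}.
\]
Hence $(k A_k^2)' = d_{k-1}^2 - d_{k+1}^2$. Since $A_k(0) = 0$, summing and integrating yields
\[
	\sum_{k=1}^K k A_k(1)^2 = \int_0^1 \big( d_0^2 + d_1^2 - d_K^2 - d_{K+1}^2 \big) \, dt.
\]
The functions $d_K$ are uniformly bounded, and they tend to zero pointwise by the Riemann--Lebesgue lemma. Letting $K \to \infty$ proves the first equality.

For the second, substitute $x = 2\cos\theta$ and $y = 2\cos\phi$ in \eqref{variance}, and note that
\[
	\frac{4 - xy}{(x-y)^2} = \frac{1}{|e^{i(\theta - \phi)} - 1|^2} + \frac{1}{|e^{i(\theta + \phi)} - 1|^2}.
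\]
Indeed, the two denominators on the right have sum $4 - xy$ and product $(x-y)^2$. The function $u(\theta) = f(2\cos\theta)$ is even and $2\pi$-periodic, and its $k$th Fourier coefficient is $A_{|k|}(1)$. Unfolding the integral to $[-\pi, \pi]^2$ and using Parseval's identity in $\phi$, we obtain
\begin{align*}
	\sigma_f^2 &= \frac{1}{4\pi^2} \int_{-\pi}^\pi \int_{-\pi}^\pi \frac{(u(\phi + s) - u(\phi))^2}{|e^{is} - 1|^2} \, d\phi \, ds \\
	&= 2\sum_{k=1}^\infty A_k(1)^2 \, \frac{1}{2\pi} \int_{-\pi}^\pi \left| \frac{e^{iks} - 1}{e^{is} - 1} \right|^2 ds.
\end{align*}
The last integrand is $|1 + e^{is} + \cdots + e^{i(k-1)s}|^2$, whose mean is $k$.
\end{proof}

Theorem~\ref{thm:CLT} and Lemma~\ref{lem:variance} together prove Theorem~\ref{thm:main}(ii).

\section{Concluding remarks}

\begin{itemize}
\item[(i)] The proof gives more than convergence in distribution. By \eqref{linearization},
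\[
	S_n - \Ex[S_n] - \sqrt{\frac2n} \sum_{j,k} c_k(f'; j/n) \big( Z_{j,k} - \Ex[Z_{j,k}] \big) \to 0 \quad \text{in } L^2.
\]
In particular $\beta \Var[\sum_j f(\lambda_j)] \to \sigma_f^2$. The sum is a discrete counterpart, for $C^1$ test functions and varying $\beta$, of the stochastic integral that Lambert and Paquette \cite{LP} obtain for $f(x) = \log(z - x)$ and fixed $\beta$.

\item[(ii)] The condition $n\beta \to \infty$ says exactly that the noise level $\varepsilon$ of the entries tends to zero. If $n\beta$ has a finite positive limit, the entries of $f'(T)$ in general remain random, and condition (a) of Theorem~\ref{thm:criterion} fails. That regime lies outside Theorem~\ref{thm:main} and has a different limit measure; it is treated in \cite{DN16, Trinh19}.
\end{itemize}

\end{document}
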